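\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xc}{\overline{\mathcal{X}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Dcris}{\mathrm{D}_{\mathrm{cris}}}
\newcommand{\sss}{\mathrm{ss}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Algebraic stacks whose number of points is a polynomial\\
in finitely many characteristics}
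\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This article asks in how many characteristics one has to count the points
of an algebraic stack in order to know that its cohomology is of Tate type.
Let $\X$ be a Deligne-Mumford stack, smooth and proper of pure relative
dimension~$d$ over $\ZZ[1/N]$. Suppose that for some polynomial $P$ and all
$p$ in a set $S$ of primes
$$\#\X(\FF_{p^n})=P(p^n)+o(p^{nd/2})\qquad(n\to\infty).$$
Van den Bogaart and Edixhoven \cite[Thm.~2.1]{BE} proved that if $S$ has
density~1, then the semi-simplification of the $l$-adic cohomology of~$\X$
is a sum of representations $\QQ_l(-i)$. For $N=1$ they also proved that
the cohomology is semi-simple.

We show that a \emph{finite} set $S$ is enough, and that any set satisfying
an explicit inequality will do. For $N=1$ the inequality is
$$\sum_{p\in S}\frac1p>(b+3)\log\bigl(20(b+d)\bigr),$$
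where the integer $b$ is an upper bound for the coefficients of~$P$. The
inequality for general~$N$ is in Theorem~\ref{thm:main}. It shows that
density~1 can be replaced by any positive density if $N=1$, and by any
density greater than~$1/2$ if $N>1$. The value $1/2$ is optimal for every
$N>1$. We obtain semi-simplicity for all~$N$, and we allow an error
$cp^{nd/2}$ with any $c<1$; with $c=1$ the statement is false.

The new ingredient is a uniform bound for the set of primes at which
Frobenius is unipotent on a Tate twist of the cohomology. If the Hodge
structure is not of Tate type, Fontaine-Laffaille theory and an elementary
lemma on unipotent matrices give, for every $l$ above an explicit bound, a
number field of degree less than~$l^b$ in which each such prime has many
factors of degree one. The zeta functions of these fields then limit the
number of such primes. Nothing needs to be known about the image of the
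Galois group.

The statement one would like best is that for $N=1$ any \emph{single} prime
suffices. We do not prove this. We prove it for all primes outside a set of
density zero that depends only on $b$ and~$d$ (Corollary~\ref{cor:one}).
For projective schemes we show that it holds at every prime where the
crystalline Frobenius is semi-simple, as it is conjectured always to be
(Proposition~\ref{prop:conditional}).

\subsection*{Earlier work}

The theorem of \cite{BE} is a standard tool in the study of moduli of
curves; see \cite{BFP} and the survey~\cite{Larson}. Bergstr\"om, Faber and
Payne \cite[Prop.~3.1]{BFP} observe that counting in one characteristic
determines the Betti numbers, and that a coarser count determines them in
a range of degrees. For the Galois representations they use density~1.
Varieties that need not be smooth or proper are treated by Kisin and
Lehrer~\cite{KL} and by Katz~\cite{Katz}, whose reduction to smooth
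projective varieties we borrow. That Hodge type $(0,0)$ forces a finite
Galois image is due to Kisin and Wortmann~\cite{KW}.
Proposition~\ref{prop:artin}, from which our semi-simplicity statement
comes, is their result adapted to stacks.

Serre's $l$-adic Chebotarev theorem \cite{Serre} shows that, for a fixed
semi-simple representation with infinite image, the primes with unipotent
Frobenius have a convergent sum of reciprocals. Together with \cite{KW}
this gives another route to our density statements. Adding Faltings'
finiteness lemma \cite{Faltings}, one could also deduce that some constant
works in Theorem~\ref{thm:main}. That argument does not produce a value,
because Serre's estimate depends on the Galois image. Working in subfields
attached to Borel subgroups is a familiar device in Chebotarev estimates
for $\GL_2$; see~\cite{MMS}.

\subsection*{Notation, conventions}

Throughout, $N\ge1$ is squarefree and $\X$ is a non-empty Deligne-Mumford
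stack, smooth and proper of pure relative dimension~$d$ over $\ZZ[1/N]$,
with coarse moduli space~$\Xc$. An isomorphism class $\xi$ in $\X(\FF_q)$
is counted with weight $1/|\mathrm{Aut}(\xi)|$. We write
$G_\QQ=\Gal(\Qbar/\QQ)$ and
$$\rH^k_l=\rH^k(\X_{\Qbar,\mathrm{\acute et}},\QQ_l),\qquad
\rH^k_B=\rH^k(\Xc(\CC),\QQ).$$
These spaces have the same dimension $b_k$, by \cite[Lemma~3.2]{BE}.
Frobenius elements are geometric, and $\QQ_l(-1)$ has Hodge-Tate weight~1.
The number of prime factors of an integer $M$ is $\omega(M)$. The upper
Dirichlet density of a set $S$ of primes is
$\limsup_{t\to0^+}\sum_{p\in S}p^{-1-t}/\log(1/t)$.

\section{Results}

Given an integer $b\ge1$, put
$$A=b+d+\log N,\qquad C=(b+3)\log(20A),\qquad
\delta=\begin{cases}0&\text{if }N=1,\\ 1/2&\text{if }N>1.\end{cases}$$

\begin{theorem}\label{thm:main}
Let $P=\sum_iP_iT^i\in\RR[T]$, and let $b\ge1$ be an integer with $P_i\le b$
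for all $i\ge d/2$. Let $S$ be a set, finite or infinite, of primes not
dividing~$N$. Assume that
\begin{equation}\tag{$*$}\label{eq:star}
\limsup_{n\to\infty}\ p^{-nd/2}\,\bigl|\#\X(\FF_{p^n})-P(p^n)\bigr|<1
\end{equation}
for every $p\in S$, and that
\begin{equation}\tag{$**$}\label{eq:size}
\sum_{p\in S}p^{-1-t}>\delta\log(1/t)+C\qquad\text{for some }t\in(0,1].
\end{equation}
Then $b_k=0$ for odd~$k$. For all $i$ and all primes~$l$ there are
isomorphisms
$$\rH^{2i}_l\simeq\QQ_l(-i)^{b_{2i}},\qquad
\rH^{2i}_B\simeq\QQ(-i)^{b_{2i}}$$
of $G_\QQ$-representations and of Hodge structures, respectively. For every
prime power~$q$ coprime to~$N$ we have $\#\X(\FF_q)=\sum_ib_{2i}q^i$. Here
$b_{2i}=b_{2d-2i}=P_i$ for $d/2<i\le d$, and $|b_d-P_{d/2}|<1$ if $d$ is
even.
\end{theorem}

The proof also applies to coarser counts. If $p^{-nd/2}$ in \eqref{eq:star}
is replaced by $p^{-ns/2}$ for an integer $s\ge d$, the description of
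$\rH^k_l$ and $\rH^k_B$ remains valid for $k\ge s$ and for $k\le2d-s$.

\begin{corollary}\label{cor:sets}
Condition \eqref{eq:size} may be replaced by any one of the following.
\begin{itemize}
\item[i)] $N=1$ and $\sum_{p\in S}1/p>C$.
\item[ii)] The upper Dirichlet density of $S$ is greater than~$\delta$.
\item[iii)] $S$ contains all primes $p\nmid N$ with $p\le\exp(\exp(3C))$.
\end{itemize}
\end{corollary}

The next example shows that the density $1/2$ cannot be lowered, and that
the inequality in \eqref{eq:star} has to be strict.

\begin{example}
Let $N>1$. There is a quadratic field $K$ unramified outside~$N$; let
$\varepsilon$ be its character. For $d=2r$, the equation
$$x_1y_1+\cdots+x_ry_r+\mathrm{Norm}_{K/\QQ}(z)=0,$$
with $z$ written in a basis of $\mathcal O_K$, defines a smooth quadric
$Q\subset\PP^{d+1}$ over $\ZZ[1/N]$. For $q=p^n$ it has
$1+q+\cdots+q^d+\varepsilon(p)^nq^r$ points, so the conclusion of the
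theorem fails for~$Q$. Yet the count is exactly polynomial at the primes
that split in~$K$, and these have density~$1/2$. The same holds for
$Q\times\PP^1$, which covers odd dimensions. With $P=1+T+\cdots+T^d$, the
left side of \eqref{eq:star} for~$Q$ equals~1 at every $p\nmid N$.
\end{example}

We deduce the theorem from a statement about one degree at a time. Let
$S_i$ be the set of primes $p\nmid N$ such that all eigenvalues of
$\Frob_p$ on $\rH^{2i}_l$, for $l\ne p$, are equal to~$p^i$.

\begin{theorem}\label{thm:degree}
Fix $i$, and let $b\ge1$ be an integer with $b_{2i}\le b$.
\begin{itemize}
\item[i)] If $\rH^{2i}_B$ is not purely of type $(i,i)$, then
$\sum_{p\in S_i}1/p\le C$.
\item[ii)] If $\rH^{2i}_B$ is purely of type $(i,i)$, there is a finite
Galois extension $K/\QQ$, unramified outside~$N$, such that for every~$l$
the kernel of the action of $G_\QQ$ on $\rH^{2i}_l(i)$ is $\Gal(\Qbar/K)$.
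The set $S_i$ consists of the primes $p\nmid N$ that split completely
in~$K$. If $K\ne\QQ$, then
$$\sum_{p\in S_i}p^{-1-t}\le\tfrac12\log(1/t)+C\qquad(0<t\le1).$$
\end{itemize}
\end{theorem}

\section{Cohomology of the Stack}

This section carries known facts over from varieties to~$\X$. As $S$ may be
finite, we are not free to discard finitely many primes in the first of
them.

\begin{proposition}\label{prop:weil}
Let $p\nmid N$ and $l\ne p$. Then $\rH^k_l$ is unramified at~$p$. The
characteristic polynomial $\chi_{k,p}$ of $\Frob_p$ on it lies in $\ZZ[T]$
and is independent of~$l$. Its complex roots $\alpha$ have absolute value
$p^{k/2}$, and the roots of $\chi_{2d-k,p}$ are the numbers $p^d/\alpha$.
Counting roots with multiplicity, we have
\begin{equation}\label{eq:trace}
\#\X(\FF_{p^n})=\sum_k(-1)^k\sum_{\chi_{k,p}(\alpha)=0}\alpha^n .
\end{equation}
\end{proposition}

\begin{proof}
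By \cite[Prop.~3.1]{BE}, $\rH^k_l$ is unramified at~$p$ and agrees with the
cohomology of the geometric fibre at~$p$. So \eqref{eq:trace} is Behrend's
trace formula~\cite{Behrend}. Poincar\'e duality \cite[Prop.~3.3]{BE} gives
the symmetry $\alpha\mapsto p^d/\alpha$. The fibre is proper with finite
stabilisers, so $|\alpha|\le p^{k/2}$ under every complex embedding, by
\cite[Thm.~1.4]{Sun}. The symmetry forces equality. Finally, the fibre has
the same zeta function as its coarse space (see \cite[Prop.~1.3]{BFP}), and
this is a power series with integer coefficients. Integrality and
independence of~$l$ now follow from purity as in \cite[\S1]{Deligne}.
\end{proof}

\begin{proposition}\label{prop:hodge}
The Hodge structure $\rH^k_B$ is pure of weight~$k$, and its Hodge numbers
$h^{a,c}$ vanish unless $0\le a,c\le d$. Moreover:
\begin{itemize}
\item[i)] For every $l$, the representation $\rH^k_l$ is Hodge-Tate at~$l$,
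and the weight $a$ has multiplicity $h^{a,k-a}$.
\item[ii)] For $l\nmid N$, it is crystalline at~$l$.
\item[iii)] For all but finitely many $p$, the characteristic polynomial of
$\varphi$ on $\Dcris(\rH^k_p)$ is $\chi_{k,p}$.
\end{itemize}
\end{proposition}

\begin{proof}
The $l$-adic cohomology of a smooth proper stack over $\ZZ_l$ is
crystalline, by \cite[Thm.~4.3.25]{KP} and \cite[Cor.~4.22]{GKP}. This
is~(ii).

As in \cite[\S4]{BE}, choose a smooth proper $\QQ$-scheme $X'$ of pure
dimension~$d$ with a generically finite surjection to $\X_\QQ$. Pull-back to
$X'$ is injective on cohomology \cite[Prop.~3.3]{BE}. This proves the
assertions on $\rH^k_B$. By the comparison theorem for~$X'$ (see
\cite{Tsuji}) it also shows that $\rH^k_l$ is Hodge-Tate.

For the rest we argue as in~\cite{Katz}. Stratify $\Xc_\QQ$ by varieties.
By resolution of singularities, the sum of the strata in the Grothendieck
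group of $\QQ$-varieties can be written as $[Y]-[Z]$, with $Y$ and $Z$
disjoint unions of smooth projective varieties. Additivity of the
Hodge-Deligne polynomial, together with purity, gives
\begin{equation}\label{eq:hodgenumbers}
h^{a,c}=h^{a,c}(Y)-h^{a,c}(Z).
\end{equation}
For almost all $p$ we also have
$\#\X(\FF_{p^n})+\#Z(\FF_{p^n})=\#Y(\FF_{p^n})$ for all~$n$. Sorting
eigenvalues by absolute value, we find
$\chi_{k,p}\cdot\chi_{k,p}(Z)=\chi_{k,p}(Y)$ for these~$p$. By the theorems
of Chebotarev and Brauer-Nesbitt, for every $l$,
\begin{equation}\label{eq:virtual}
\bigl(\rH^k_l\oplus\rH^k(Z_{\Qbar},\QQ_l)\bigr)^{\sss}\simeq
\rH^k(Y_{\Qbar},\QQ_l)^{\sss}.
\end{equation}
Multiplicities of weights are additive in exact sequences of Hodge-Tate
representations. So (i) follows from \eqref{eq:hodgenumbers},
\eqref{eq:virtual} and the comparison theorem for $Y$ and~$Z$. Likewise the
characteristic polynomial of~$\varphi$ is multiplicative in exact sequences
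of crystalline representations. At a prime $p$ of good reduction it equals
$\chi_{k,p}(Y)$ for~$Y$ and $\chi_{k,p}(Z)$ for~$Z$, by the crystalline
comparison theorem and~\cite{KM}. So (iii) follows from \eqref{eq:virtual}
with $l=p$.
\end{proof}

\begin{proposition}[cf.\ \cite{KW}]\label{prop:artin}
Suppose that $\rH^{2i}_B$ is purely of type $(i,i)$. Then $G_\QQ$ acts on
$V_l=\rH^{2i}_l(i)$ through a finite group. The field $K$ cut out by this
action is independent of~$l$ and unramified outside~$N$.
\end{proposition}

\begin{proof}
All Hodge-Tate weights of all $V_l$ are zero. Let $p\nmid N$ be as in
Proposition~\ref{prop:hodge}(iii). Since $\Dcris(V_p)$ is weakly admissible,
the eigenvalues of $\varphi$ on it are $p$-adic units. So for each root
$\alpha$ of $\chi_{2i,p}$ the number $\alpha/p^i$ is an algebraic integer,
and all its conjugates have absolute value~1.

Fix $l$. We have shown that for almost all~$p$ the characteristic polynomial
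of $\Frob_p$ on $V_l$ has bounded integer coefficients. By Chebotarev's
theorem the characteristic polynomial, a continuous function on $G_\QQ$,
takes finitely many values. Hence $\Gal(\Qbar/L)$ acts unipotently for some
number field~$L$. By Kolchin's theorem it acts by upper unitriangular
matrices in a suitable basis.

Suppose this action is non-trivial. Then an entry on the first non-zero
superdiagonal is a non-zero continuous homomorphism
$\Gal(\Qbar/L)\to\QQ_l$, and it defines a $\ZZ_l$-extension of~$L$. Any
$\ZZ_l$-extension is unramified away from~$l$. By Sen's theorem~\cite{Sen},
inertia at~$l$ has finite image in a Hodge-Tate representation with all
weights zero, so our extension is unramified above~$l$ too. This contradicts
the finiteness of the class group of~$L$. Thus the image of $G_\QQ$ is
finite.

Up to finitely many primes, $p$ splits completely in the field cut out
by~$V_l$ if and only if $\chi_{2i,p}=(T-p^i)^{b_{2i}}$. So this field does
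not depend on~$l$. Choosing $l\ne p$ shows that it is unramified at any
$p\nmid N$.
\end{proof}

\section{Proof of the Main Theorem}

We need three lemmas. The first translates \eqref{eq:star} into a statement
on eigenvalues. It is a sharper form of \cite[Lemma~4.1]{BE}.

\begin{lemma}\label{lemma:mean}
Let $p\nmid N$, let $s\ge d$ be an integer and let $P\in\RR[T]$. Suppose
that
$$\limsup_{n\to\infty}\ p^{-ns/2}\,\bigl|\#\X(\FF_{p^n})-P(p^n)\bigr|<1.$$
Let $k\ge s$ or $k\le2d-s$. Then $b_k=0$ if $k$ is odd, and $p\in S_{k/2}$
if $k$ is even. Moreover $b_{2i}=P_i$ for $2i>s$, and $|b_s-P_{s/2}|<1$ if
$s$ is even.
\end{lemma}

\begin{proof}
By \eqref{eq:trace} we can write
\begin{equation}\label{eq:powersum}
u_n:=\#\X(\FF_{p^n})-P(p^n)=\sum_\beta c_\beta\beta^n,
\end{equation}
a finite sum over distinct $\beta\in\CC^\times$. If $\rho>0$ is such that
$c_\beta=0$ whenever $|\beta|>\rho$, then summing geometric series gives
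$$\lim_{m\to\infty}\frac1m\sum_{n=1}^m|u_n|^2\rho^{-2n}
=\sum_{|\beta|=\rho}|c_\beta|^2 .$$
The hypothesis therefore implies first that $c_\beta=0$ for
$|\beta|>p^{s/2}$, and then that $|c_\beta|<1$ for $|\beta|=p^{s/2}$. If
$\beta$ is a root of $\chi_{k,p}$ and is not an integral power of~$p$, then
$(-1)^kc_\beta$ is its multiplicity, so $|c_\beta|\ge1$. Hence there are no
such roots for $k\ge s$. This proves the claims on $b_k$ and $S_{k/2}$ for
$k\ge s$, and duality gives them for $k\le2d-s$. The last assertion follows
because $c_{p^i}=b_{2i}-P_i$ for $2i\ge s$.
\end{proof}

The second lemma is what makes our bounds uniform. It says that a unipotent
matrix with one fixed point in an orbit has many. The vanishing of power
sums in the proof is the one used for the Chevalley-Warning theorem.

\begin{lemma}\label{lemma:fixed}
Let $b\ge2$, let $W$ be an $\FF_l$-vector space of dimension at most~$b$,
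and let $\Omega\subset W$ be an orbit of a subgroup $\Gamma\subset\GL(W)$.
Let $u\in\Gamma$ be unipotent, with $m\ge1$ fixed points in~$\Omega$. Then
$$m=|\Omega|\qquad\text{or}\qquad m\ge\frac{l-1}{b-1}.$$
\end{lemma}

\begin{proof}
Suppose that $m(b-1)<l-1$. Then $m<l$ and $b<l$; in particular $u^l=1$. For
$v\in W$ the vector
$$u^jv=\sum_{e=0}^{b-1}\binom je(u-1)^ev$$
is a polynomial function of $j\in\FF_l$ of degree at most $b-1$. We compute
in the symmetric algebra $R$ of~$W$. For $1\le k\le m$ the element
$(u^jv)^k\in R$ is a polynomial in~$j$ of degree less than $l-1$, so
$$\sum_{j\in\FF_l}(u^jv)^k=0.$$
The complement in $\Omega$ of the fixed set $\Omega^u$ is a union of
$u$-orbits of length~$l$. Therefore
$$\sum_{v\in\Omega^u}v^k=\sum_{v\in\Omega}v^k\in R^\Gamma
\qquad(1\le k\le m).$$
As $m<l$, Newton's identities show that the polynomial
$\prod_{v\in\Omega^u}(T-v)$ has coefficients in~$R^\Gamma$. So $\Gamma$
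permutes its roots in~$R$. Since $R$ is a domain, these are the elements of
$\Omega^u$. Thus $\Omega^u$ is a non-empty $\Gamma$-stable subset
of~$\Omega$, and $\Omega^u=\Omega$.
\end{proof}

The third lemma is a classical consequence of the functional equation of
the Dedekind zeta function; compare~\cite{Stark}.

\begin{lemma}\label{lemma:zeta}
Let $L$ be a number field of degree $n\ge2$, unramified outside a squarefree
integer~$M$. Let $\Sigma$ be a set of primes, each lying under at least $m$
primes of~$L$ of degree one. Then for $0<t\le1$
$$m\sum_{p\in\Sigma}\frac{\log p}{p^{1+t}}\le
\frac1t+\frac n2\bigl(\log M+\omega(M)\log n\bigr).$$
\end{lemma}

\begin{proof}
Put $\sigma=1+t$. The left side is at most $-\zeta_L'/\zeta_L(\sigma)$. Let
$D$ be the absolute value of the discriminant of~$L$, let $(r_1,r_2)$ be its
signature, and let $\psi$ be the digamma function. The Hadamard product and
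the functional equation give
\begin{align*}
-\frac{\zeta_L'}{\zeta_L}(\sigma)={}&\frac1t+\frac1\sigma+\frac12\log D
-\sum_\rho\mathrm{Re}\frac1{\sigma-\rho}\\
&+\frac{r_1}2\bigl(\psi(\sigma/2)-\log\pi\bigr)
+r_2\bigl(\psi(\sigma)-\log2\pi\bigr),
\end{align*}
where $\rho$ runs over the non-trivial zeros. Every term of the sum
over~$\rho$ is positive. The function $\psi$ is increasing, and both
$\psi(1)-\log\pi$ and $\psi(2)-\log2\pi$ are less than~$-1$. So the second
line is at most $-n/2\le-1/\sigma$, and
$-\zeta_L'/\zeta_L(\sigma)\le1/t+\frac12\log D$.

At a prime above $p$ with ramification index~$e$, the different has exponent
at most $e-1+e\,v_p(e)$. Hence $v_p(D)\le n(1+\log n/\log p)$. Summing over
$p\mid M$ gives $\log D\le n(\log M+\omega(M)\log n)$.
\end{proof}

We now construct the fields to which Lemma~\ref{lemma:zeta} will be applied.

\begin{proposition}\label{prop:field}
Suppose that $\rH^{2i}_B$ is not purely of type $(i,i)$ and that
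$b_{2i}\le b$. Let $l>6A$ be a prime not dividing~$N$. Then there is a
number field $L$ with $2\le[L:\QQ]<l^b$, unramified outside~$Nl$, in which
every $p\in S_i\setminus\{l\}$ lies under at least $l/A$ primes of degree
one.
\end{proposition}

\begin{proof}
Hodge symmetry gives $b\ge2$, and necessarily $d\ge2$. By
Proposition~\ref{prop:hodge}, the representation $V=\rH^{2i}_l(i)$ is
crystalline at~$l$. Its Hodge-Tate weights lie in $[-d/2,d/2]$ and are not
all zero. Let $\Lambda\subset V$ be a $G_\QQ$-stable lattice.

We use the following result of Fontaine and Laffaille
\cite[Thms.~5.3 and~8.4]{FL}. It holds for any crystalline representation of
$\Gal(\Qbar_l/\QQ_l)$ whose weights lie in an interval of length at most
$l-2$. As a representation of inertia, the semi-simplification of
$\Lambda\otimes\overline{\FF}_l$ is a sum of characters
$$\theta_h^{-e},\qquad e=a_0+a_1l+\cdots+a_{h-1}l^{h-1}.$$
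Here $\theta_h$ is a fundamental character of some level~$h$, with image
$\FF_{l^h}^\times$. The digits $a_j$ are Hodge-Tate weights, and each weight
occurs as a digit of one of the characters.

Take such a character with a non-zero digit. As $|a_j|\le d/2<l$, we have
$$0<|e|\le\frac d2\cdot\frac{l^h-1}{l-1}.$$
Its image is therefore cyclic of order
$(l^h-1)/\gcd(e,l^h-1)\ge2(l-1)/d$. Consequently the
$\FF_l[G_\QQ]$-module $\Lambda/l\Lambda$ has a simple subquotient~$W$ on
which some $g\in G_\QQ$ has an eigenvalue of multiplicative order at least
$2(l-1)/d$.

Let $\Gamma$ be the image of $G_\QQ$ in $\GL(W)$ and let $\Pi$ be a Sylow
$l$-subgroup of~$\Gamma$. Choose a non-zero vector $v$ fixed by~$\Pi$, and
put $\Omega=\Gamma v$. Since $W$ is simple, it is a quotient of the
permutation module $\FF_l[\Omega]$. So the order of each eigenvalue of $g$
on~$W$ divides the length of some cycle of $g$ on~$\Omega$. It follows that
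$$2\le2(l-1)/d\le|\Omega|<l^b.$$
Let $L$ be the fixed field of the stabiliser of~$v$. It has degree
$|\Omega|$ and is unramified outside~$Nl$.

Let $p\in S_i\setminus\{l\}$ and let $u\in\Gamma$ be the image of $\Frob_p$.
The primes of~$L$ of degree one above~$p$ correspond to the fixed points
of~$u$ in~$\Omega$. The element $u$ is unipotent, so its order is a power
of~$l$ and it is conjugate in $\Gamma$ to an element of~$\Pi$. Hence it has
a fixed point in~$\Omega$. By Lemma~\ref{lemma:fixed} the number of its
fixed points is at least
$$\min\Bigl(\frac{2(l-1)}d,\ \frac{l-1}{b-1}\Bigr)\ge\frac{l-1}{A-1}
\ge\frac lA,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Put $F(t)=\sum_{p\in S_i}p^{-1-t}$ and
$f(t)=\sum_{p\in S_i}p^{-1-t}\log p$. For $t_0>0$ we have
$F(t_0)\le\log\zeta(1+t_0)\le\log(1/t_0)+t_0$. Integrating term by term, we
get
\begin{equation}\label{eq:integral}
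F(t)\le\log(1/t_0)+t_0+\int_t^{t_0}f(y)\,dy\qquad(0\le t\le t_0).
\end{equation}

(i) In this case $A\ge4$. For $j\ge0$ put
$$x_j=6\cdot2^jA,\qquad t_j=(2x_j)^{-(b+3)}.$$
Chebyshev's function satisfies $x(1-1/\log x)<\vartheta(x)<1.02\,x$ for
$x\ge41$, and the upper bound holds for all $x>0$; see~\cite{RS}. As
$x_j\ge24$, this gives $\vartheta(2x_j)-\vartheta(x_j)>x_j/3>\log N$. So
there is a prime $l\nmid N$ with $x_j<l\le2x_j$. Let $L$ be the field of
Proposition~\ref{prop:field} for this~$l$, and $n$ its degree. We have
$\log N\le l/6$, $b\le l/6$ and $\omega(Nl)\le2A\le l/3$. Therefore
$$n\bigl(\log(Nl)+\omega(Nl)\log n\bigr)
\le l^b\Bigl(\frac l6+l+\frac{l^3}{18}\Bigr)\le l^{b+3}\le\frac1{t_j}.$$
Apply Lemma~\ref{lemma:zeta} to $S_i\setminus\{l\}$. The prime $l$
contributes less than~1 to~$f$, so
$$f(t)\le1+\frac Al\cdot\frac3{2t}\le1+\frac{2^{-j-2}}t
\qquad(0<t\le t_j).$$
We use this bound on the interval $[t_{j+1},t_j]$, for which
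$\log(t_j/t_{j+1})=(b+3)\log2$. Then \eqref{eq:integral} with $t=0$ gives
\begin{align*}
\sum_{p\in S_i}\frac1p
&\le(b+3)\log(12A)+2t_0+(b+3)\log2\sum_{j\ge0}2^{-j-2}\\
&=(b+3)\log(12\sqrt2\,A)+2t_0 .
\end{align*}
This is less than $C$, because $12\sqrt2<17$ and $t_0\le48^{-5}$.

(ii) Take $K$ from Proposition~\ref{prop:artin}. In characteristic zero a
unipotent matrix of finite order is the identity, which gives the
description of~$S_i$. Suppose that $n=[K:\QQ]\ge2$. The group $\Gal(K/\QQ)$
embeds in $\GL_b(\ZZ_3)$. Being finite, it embeds in $\GL_b(\FF_3)$, so
$n\le3^{b^2}$. Lemma~\ref{lemma:zeta} with $m=n$ yields
$$f(t)\le\frac1{2t}+\frac12\bigl(\log N+\omega(N)\,b^2\log3\bigr)
\le\frac1{2t}+2A^3.$$
Now take $t_0=(2A)^{-3}$ in \eqref{eq:integral}, and use $F(t)\le F(t_0)$
for $t\ge t_0$. For all $0<t\le1$ we obtain
$F(t)\le\frac12\log(1/t)+3\log(2A)+1\le\frac12\log(1/t)+C$.
\end{proof}

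\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:size} the set $S$ is non-empty. Lemma~\ref{lemma:mean} with
$s=d$ shows that the odd cohomology vanishes, that $S\subset S_i$ for
all~$i$, and that the Betti numbers are related to~$P$ as stated. In
particular each $b_{2i}$ is an integer less than $b+1$, so $b_{2i}\le b$.

Fix $i$. By \eqref{eq:size} we have $\sum_{p\in S_i}1/p>C$. So $\rH^{2i}_B$
is purely of type $(i,i)$ by Theorem~\ref{thm:degree}(i), which means that
it is isomorphic to $\QQ(-i)^{b_{2i}}$. Let $K$ be the field of
Theorem~\ref{thm:degree}(ii). If $N=1$, then $K=\QQ$ by Minkowski's theorem.
If $N>1$, then $K=\QQ$ because otherwise the inequality in
Theorem~\ref{thm:degree}(ii) would contradict~\eqref{eq:size}. So $G_\QQ$
acts trivially on $\rH^{2i}_l(i)$ for every~$l$. The formula for
$\#\X(\FF_q)$ follows from \eqref{eq:trace}.

For $s>d$ the same argument applies in each degree covered by
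Lemma~\ref{lemma:mean}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sets}]
In cases (i) and (ii), condition \eqref{eq:size} holds for a suitable
small~$t$. In case (iii) put $x=\exp(\exp(3C))$ and $t=1/\log x$. By
\cite{RS} we have $\sum_{p\le x}1/p>\log\log x$ and
$\sum_{p\le x}(\log p)/p<\log x$. Also $p^{-t}\ge1-t\log p$, and
$\sum_{p\mid N}1/p\le\log(1+\omega(N))\le\log(2A)$. Hence
$\sum_{p\in S}p^{-1-t}>3C-1-\log(2A)>\frac52C=\frac12\log(1/t)+C$.
\end{proof}

\section{Fewer Primes and Fewer Fields}

We first show that almost any one prime can serve as the whole of~$S$ when
$N=1$.

\begin{corollary}\label{cor:one}
Given $N$, $d$ and $b$, there is a set $E$ of primes with
$\sum_{p\in E}1/p<\infty$ and with the following property. Suppose that $\X$
satisfies \eqref{eq:star} at one prime $p\notin E$, for a polynomial with
$P_i\le b$ for $i\ge d/2$. Then $\rH^{2i}_B\simeq\QQ(-i)^{b_{2i}}$ for
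all~$i$. If $N=1$, all conclusions of Theorem~\ref{thm:main} hold.
\end{corollary}

\begin{proof}
By Faltings' lemma \cite[proof of Satz~5]{Faltings}, a semi-simple
representation of $G_\QQ$ over $\QQ_2$ of given dimension, unramified
outside~$2N$, is determined by its Frobenius traces at a fixed finite set of
primes not dividing~$2N$. If $b_{2i}\le b$, the trace of $\Frob_p$ on
$\rH^{2i}_2$ is an integer of absolute value at most $bp^d$. So as $\X$ and
$0\le i\le d$ vary with $b_{2i}\le b$, only finitely many representations
$(\rH^{2i}_2)^{\sss}$ occur, and hence only finitely many sets
$S_i\setminus\{2\}$.

Let $E$ consist of the primes dividing $2N$ and of the elements of those
sets $S_i$ for which $\rH^{2i}_B$ is not purely of type $(i,i)$. Then
$\sum_{p\in E}1/p<\infty$ by Theorem~\ref{thm:degree}(i). If $\X$ and
$p\notin E$ are as in the statement, Lemma~\ref{lemma:mean} gives
$b_{2i}\le b$ and $p\in S_i$ for all~$i$. So each $\rH^{2i}_B$ is of type
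$(i,i)$. For $N=1$ we conclude by Theorem~\ref{thm:degree}(ii) and
Minkowski's theorem.
\end{proof}

We expect that no prime $p\nmid N$ needs to be excluded. The obstacle is
that point counts do not detect Jordan blocks of Frobenius. The following
argument is the one that Coleman and Edixhoven~\cite{CE} use for modular
forms.

\begin{proposition}\label{prop:conditional}
Let $\X$ be a smooth projective scheme over $\ZZ[1/N]$ satisfying
\eqref{eq:star} at a prime $p\nmid N$. Assume that $\varphi$ acts
semi-simply on the rational crystalline cohomology of $\X_{\FF_p}$. Then the
conclusions of Corollary~\ref{cor:one} hold.
\end{proposition}

\begin{proof}
The map $\varphi$ on $\Dcris(\rH^{2i}_p)$ is $\QQ_p$-linear. By
Lemma~\ref{lemma:mean} and~\cite{KM} its only eigenvalue is~$p^i$, so it is
the scalar~$p^i$. Let $a$ be maximal with $h^{a,2i-a}\ne0$. A line in the
$a$th step of the Hodge filtration is stable under~$\varphi$, so weak
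admissibility gives $a\le i$. By Hodge symmetry $\rH^{2i}_B$ is of type
$(i,i)$, and we conclude as before.
\end{proof}

Finally, for $N=1$ one need not count over all large extensions of $\FF_p$.
Any infinite set of them will do, provided the exponent in the error is
slightly smaller.

\begin{corollary}\label{cor:sparse}
Let $N=1$ and let $S$ be a set of primes with $\sum_{p\in S}1/p=\infty$.
Suppose that for each $p\in S$ there are $P\in\QQ[T]$ and $\epsilon>0$ such
that
$$\bigl|\#\X(\FF_{p^n})-P(p^n)\bigr|\le p^{n(d/2-\epsilon)}$$
for infinitely many~$n$. Then the conclusions of Theorem~\ref{thm:main} on
$\rH^k_l$, $\rH^k_B$ and $\#\X(\FF_q)$ hold.
\end{corollary}

\begin{proof}
For $d=0$ this follows from Proposition~\ref{prop:artin}, so let $d\ge1$.
Let $M_l$ be the semi-simplification of
$\bigoplus_k\rH^k_l\oplus\bigoplus_{i=0}^d\QQ_l(-i)$, and let $G_l$ be the
Zariski closure of the image of $G_\QQ$ in $\GL(M_l)$. By a theorem of Serre
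on compatible systems \cite[Prop.~6.14]{LP}, the kernel of
$G_\QQ\to\pi_0(G_l)$ is independent of~$l$. Its fixed field is thus
unramified everywhere, so $G:=G_2$ is connected.

Call $p\ne2$ \emph{degenerate} if the quotient of two distinct eigenvalues
of $\Frob_p$ on $M_2$ is a root of unity. Such quotients have bounded degree
over~$\QQ$, so their orders divide a fixed integer~$m$. Let $r$ be the
number of distinct weights of a maximal torus of~$G$ on~$M_2$. Each element
of $G$ has at most $r$ distinct eigenvalues. So the Frobenius of a
degenerate prime lies in the set $Z$ of $g\in G$ for which $g^m$ has fewer
than $r$ distinct eigenvalues. This is a proper Zariski closed subset
of~$G$, stable under conjugation. As $G$ is connected, every non-empty open
subset of the Galois image is Zariski dense in~$G$. Hence $Z$ meets the
image in an analytic subset of smaller dimension. By
\cite[Thms.~8 and~10]{Serre} the number of degenerate $p\le x$ is then
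$O(x/(\log x)^{1+\eta})$ for some $\eta>0$. So we may remove the degenerate
primes and the prime~2 from~$S$ and still have $\sum_{p\in S}1/p=\infty$.

Let $p\in S$ and consider \eqref{eq:powersum}. The $c_\beta$ are rational,
the $\beta$ are algebraic integers, and no quotient of two distinct $\beta$
is a root of unity. For such a sum, if
$\rho=\max\{|\beta|:c_\beta\ne0\}>1$, the subspace theorem gives
$|u_n|\ge\rho^{n(1-\eta)}$ for each $\eta>0$ and all large~$n$; see
\cite{Evertse} and \cite[Appendix]{FH}. The hypothesis therefore forces
$c_\beta=0$ for $|\beta|\ge p^{d/2}$. So \eqref{eq:star} holds at~$p$, and
by Lemma~\ref{lemma:mean} it also holds with the polynomial
$\sum_ib_{2i}T^i$, which does not depend on~$p$. Now
Corollary~\ref{cor:sets}(i) applies.
\end{proof}

\begin{example}
In Corollary~\ref{cor:sparse} an error $o(p^{nd/2})$ along an infinite set
of~$n$ would not be enough. The stack $\overline{\mathcal M}_{1,11}$ is
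smooth and proper over~$\ZZ$, with $d=11$ and $b_{11}=2$. Its number of
points over $\FF_{p^n}$ is $P(p^n)-\alpha^n-\bar\alpha^n$, where $P$ is a
fixed polynomial, $\alpha$ and $\bar\alpha$ are the roots of
$T^2-\tau(p)T+p^{11}$, and $\tau$ is Ramanujan's function (see
\cite{BFP,Larson}). We claim that
$\liminf_np^{-11n/2}|\alpha^n+\bar\alpha^n|=0$ for every $p\ge5$. If
$\alpha/\bar\alpha$ is not a root of unity, its powers come arbitrarily
close to~$-1$. If it is one, then $\tau(p)^2/p^{11}\in\{0,1,2,3,4\}$. This
forces $\tau(p)=0$, and then the error vanishes for all odd~$n$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Behrend} K.~Behrend, \emph{The Lefschetz trace formula for
algebraic stacks}, Invent. Math. 112 (1993).

\bibitem{BFP} J.~Bergstr\"om, C.~Faber and S.~Payne, \emph{Polynomial point
counts and odd cohomology vanishing on moduli spaces of stable curves}, Ann.
of Math. 199 (2024); arXiv:2206.07759.

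\bibitem{BE} T.~van den Bogaart and B.~Edixhoven, \emph{Algebraic stacks
whose number of points over finite fields is a polynomial},
arXiv:math/0505178, version of November 2008.

\bibitem{CE} R.~Coleman and B.~Edixhoven, \emph{On the semi-simplicity of
the $U_p$-operator on modular forms}, Math. Ann. 310 (1998).

\bibitem{Deligne} P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math.
IH\'ES 43 (1974).

\bibitem{Evertse} J.-H.~Evertse, \emph{On sums of $S$-units and linear
recurrences}, Compositio Math. 53 (1984).

\bibitem{Faltings} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche
Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).

\bibitem{FL} J.-M.~Fontaine and G.~Laffaille, \emph{Construction de
repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).

\bibitem{FH} C.~Fuchs and S.~Heintze, \emph{On the growth of linear
recurrences in function fields}, Bull. Aust. Math. Soc. 104 (2021).

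\bibitem{GKP} H.~Guo, D.~Kubrak and A.~Prikhodko, \emph{Rational $p$-adic
Hodge theory for $d$-de Rham-proper stacks}, arXiv:2211.17227.

\bibitem{Katz} N.~Katz, \emph{$E$-polynomials, zeta-equivalence, and
polynomial-count varieties}, appendix to T.~Hausel and
F.~Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character
varieties}, Invent. Math. 174 (2008).

\bibitem{KM} N.~Katz and W.~Messing, \emph{Some consequences of the Riemann
hypothesis for varieties over finite fields}, Invent. Math. 23 (1974).

\bibitem{KL} M.~Kisin and G.~Lehrer, \emph{Eigenvalues of Frobenius and
Hodge numbers}, Pure Appl. Math. Q. 2 (2006).

\bibitem{KW} M.~Kisin and S.~Wortmann, \emph{A note on Artin motives}, Math.
Res. Lett. 10 (2003).

\bibitem{KP} D.~Kubrak and A.~Prikhodko, \emph{$p$-adic Hodge theory for
Artin stacks}, arXiv:2105.05319.

\bibitem{LP} M.~Larsen and R.~Pink, \emph{On $l$-independence of algebraic
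monodromy groups in compatible systems of representations}, Invent. Math.
107 (1992).

\bibitem{Larson} H.~Larson, \emph{Chow rings, cohomology rings, and point
counts of moduli spaces of curves}, arXiv:2606.29656.

\bibitem{MMS} M.~R.~Murty, V.~K.~Murty and N.~Saradha, \emph{Modular forms
and the Chebotarev density theorem}, Amer. J. Math. 110 (1988).

\bibitem{RS} J.~B.~Rosser and L.~Schoenfeld, \emph{Approximate formulas for
some functions of prime numbers}, Illinois J. Math. 6 (1962).

\bibitem{Sen} S.~Sen, \emph{Lie algebras of Galois groups arising from
Hodge-Tate modules}, Ann. of Math. 97 (1973).

\bibitem{Serre} J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de
densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981).

\bibitem{Stark} H.~M.~Stark, \emph{Some effective cases of the Brauer-Siegel
theorem}, Invent. Math. 23 (1974).

\bibitem{Sun} S.~Sun, \emph{$L$-series of Artin stacks over finite fields},
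Algebra Number Theory 6 (2012).

\bibitem{Tsuji} T.~Tsuji, \emph{Semi-stable conjecture of Fontaine-Jannsen:
a survey}, Ast\'erisque 279 (2002).

\end{thebibliography}

\end{document}
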